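\documentclass[12pt,letterpaper]{article}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage[text={6.5in, 9in}, centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\LB}{\dot B^{1}_{\infty,1}}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Regularity criteria for the 3D Navier-Stokes equations involving one frequency at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the frequency window in the Ladyzhenskaya-Prodi-Serrin-type criterion of Bradshaw and Gruji\'c can be reduced to a single Littlewood-Paley block at each time. The block sweeps through a sparse set of frequencies and can be prescribed independently of the solution. In this form the criterion holds for every Leray-Hopf weak solution and for the whole range of exponents, including the Beale-Kato-Majda endpoint. We also find how wide one stationary window must be. At unit energy, a singularity cannot get past a quiet window $[\Lambda,C\Lambda^{5/4}]$, but for every $\theta<5/4$ a solution with an arbitrarily small force can blow up while $[\Lambda,\Lambda^\theta]$ stays quiet.
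\end{abstract}

\section{Introduction}

We consider the incompressible Navier-Stokes equations on $\R^3$ with unit viscosity,
\[
\tag{3D NSE}
\partial_t u+u\cdot\nabla u=-\nabla p+\Delta u+f,\qquad \nabla\cdot u=0 .
\]
The force $f$ vanishes unless we say otherwise. A Leray-Hopf weak solution is a weakly continuous distributional solution in $L^\infty(0,\infty;L^2)\cap L^2(0,\infty;\dot H^1)$ that satisfies the energy inequality starting from $t=0$ and from almost every later time. We write $E=\|u(0)\|_2$ and assume $E>0$. A solution is \emph{smooth} on an interval $I$ if it belongs to $C(I;H^k)$ for every $k$. It is \emph{regular} at $T>0$ if it is smooth in a neighborhood of $T$, and otherwise $T$ is a \emph{singular time}. This note asks how much of the spectrum has to be watched in order to detect a singular time.

Let $\lambda_j=2^j$. Fix a smooth, non-negative, radial function $\chi$ which is supported in $\{|\xi|<1\}$ and equals $1$ on $\{|\xi|\le 1/2\}$. Let $\dot\Delta_j$ be the Fourier multiplier with symbol $\chi(\xi/\lambda_{j+1})-\chi(\xi/\lambda_j)$; see \cite{BCD} for background. We set
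\[
S_j(t)=\lambda_j\|\dot\Delta_ju(t)\|_\infty,\qquad
Y(t)=\sum_{j\in\Z}S_j(t)=\|u(t)\|_{\LB},
\]
and, for a given exponent $\epsilon$,
\[
A(t)=\sup_{j\in\Z}\lambda_j^{-\epsilon}\|\dot\Delta_ju(t)\|_\infty=\|u(t)\|_{\dot B^{-\epsilon}_{\infty,\infty}}.
\]
For $0<\epsilon<1$ and $u\in C(0,T;\dot B^{-\epsilon}_{\infty,\infty})$, Bradshaw and Gruji\'c \cite{BG} introduced the cutoffs
\begin{equation}\label{cutoffs}
J_{high}(t)=\log_2\big[c_1A(t)^{1/(1-\epsilon)}\big],\qquad
J_{low}(t)=\log_2\big[(c_2A(t)/E)^{2/(3-2\epsilon)}\big].
\end{equation}
They proved that $u$ is regular on $(0,T]$ if
\begin{equation}\label{BGcrit}
\int_0^T\Big(\sup_{J_{low}(t)\le j\le J_{high}(t)}\lambda_j^{-\epsilon}\|\dot\Delta_ju(t)\|_\infty\Big)^{2/(1-\epsilon)}dt<\infty .
\end{equation}
They also gave a criterion in which such a window is inspected at finitely many times. The number of blocks in \eqref{BGcrit} diverges at a singular time, and they considered it unlikely that this could be avoided for Leray-Hopf solutions.

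We begin with the criterion at finitely many times. For $\tau>0$ define
\begin{equation}\label{window}
W(\tau)=\{j\in\Z:\ c_3(E\tau)^{-2/5}\le\lambda_j\le c_4\tau^{-1/2}\}.
\end{equation}
The universal constants $c_3,c_4$, and the universal constants $\delta,K$ below, are fixed in Section 2.

\medskip

\begin{theorem}\label{thrm:1}
Let $u$ be a Leray-Hopf weak solution, let $0<\tau\le E^4$, and let $t_i=t_0+i\tau$ with $t_0\ge0$. Suppose that for each $i=1,\dots,k$ there are times $t_{i,j}\in[t_{i-1},t_i]$, $j\in W(\tau)$, such that
\[
\sum_{j\in W(\tau)}S_j(t_{i,j})\le\frac\delta\tau .
\]
Then $u$ is smooth and $Y\le8\delta/\tau$ on $[t_0+KE^2\sqrt\tau,\,t_{k+1}]$. If in addition $u$ is regular at $t_0$ and $Y(t_0)\le4\delta/\tau$, the same holds on $[t_0,t_{k+1}]$.
\end{theorem}

Let $h\sim\tau^{-1/2}$ be the top frequency and take $E=1$. The window of \cite[Theorem 1]{BG} starts near $h^{(2-2\epsilon)/(3-2\epsilon)}$, which is below $h^{2/3}$, whereas $W(\tau)$ starts near $h^{4/5}$. The first conclusion of Theorem \ref{thrm:1} assumes no regularity at any time. What matters most below is that different blocks may be inspected at different times.

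\bigskip

Our main result concerns \eqref{BGcrit}. Without frequency restrictions, the condition $A\in L^{2/(1-\epsilon)}(0,T)$ is the Besov form of the Ladyzhenskaya-Prodi-Serrin criterion \cite{CS1}. For $\epsilon=-1$ it is the refinement \cite{KOT} of the Beale-Kato-Majda criterion \cite{BKM}. Cheskidov and Shvydkoy \cite{CS2} removed the frequencies above a dissipation wavenumber, and Cheskidov and Dai \cite{CD} reduced the hypothesis to smallness of the time integral of each sufficiently high block. Luo \cite{Luo} showed that it suffices to control $\nabla\sum_{j\le p}\dot\Delta_ju$ during a final time interval of length comparable to $\lambda_p^{-2}$, for all large $p$. On the torus, Balakrishna and Biswas \cite{BB} need only an $H^1$ bound for all modes below one large cutoff. See also \cite{AB} for criteria based on sparseness in frequency. All of these conditions involve an unbounded number of blocks simultaneously.

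Fix any $\theta>5/4$ and any increasing sequence of positive integers with $n_{k+1}/n_k\to\infty$. Let $\sigma_n$ be the step function of period $4^{-\lceil\theta n\rceil}$ that takes the values $n,n+1,\dots,\lfloor\theta n\rfloor$ in turn, on intervals of equal length. Put
\[
\mathcal J(r,t)=\sigma_{n_k}(t)\quad\text{if }n_k\le r<n_{k+1},\qquad \mathcal J(r,t)=n_1\quad\text{if }r<n_1 .
\]

\medskip

\begin{theorem}\label{thrm:2}
Let $u$ be a Leray-Hopf weak solution and let $T>0$.
\begin{itemize}
\item[(a)] Let $J(t)=\mathcal J\big(\log_2\frac1{T-t},t\big)$ and $-1\le\epsilon<1$. Then $u$ is regular at $T$ if and only if
\begin{equation}\label{single}
\int_0^T\Big(\lambda_{J(t)}^{-\epsilon}\|\dot\Delta_{J(t)}u(t)\|_\infty\Big)^{2/(1-\epsilon)}dt<\infty .
\end{equation}
For $\epsilon=1$ the same is true with \eqref{single} replaced by
\[
\limsup_{t\to T^-}\lambda_{J(t)}^{-1}\|\dot\Delta_{J(t)}u(t)\|_\infty<c_*,
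\]
where $c_*>0$ is universal.
\item[(b)] Let $-1<\epsilon<1$. In \eqref{cutoffs} take $c_1$ large and $c_2$ small, depending only on $\epsilon$, and let $J(t)=\mathcal J(J_{high}(t),t)$ whenever $A(t)<\infty$. If the integral in \eqref{single}, restricted to the times at which $J_{low}(t)\le J(t)\le J_{high}(t)$, is finite, then $u$ is regular at every time in $(0,T]$.
\end{itemize}
\end{theorem}

Part (b) contains the criterion \eqref{BGcrit}, up to the choice of $c_1$ and $c_2$, which are not specified in \cite{BG}. The supremum over the window is replaced by one of its terms, the continuity assumption is gone, and the range of $\epsilon$ is larger. In part (a) the block depends neither on $u$ nor on $\epsilon$, so no norm of the full solution is needed to locate it. For $\epsilon=-1$ it says that a singularity at $T$ forces
\[
\int_0^T\|\dot\Delta_{J(t)}\curl u(t)\|_\infty\,dt=\infty .
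\]
Only blocks in $\bigcup_k[n_k,\theta n_k]$, a set of lower density zero, are ever inspected. The criteria of \cite{CD,Luo} are localized differently, and we do not claim to contain them.

\bigskip

The block in Theorem \ref{thrm:2} moves rapidly, and one would like to hold it still. Our last result shows that a single stationary block, or a single stationary window of bounded width, cannot do the same job, and that the ratio $5/4$ is the exact threshold. Let
\[
\Rey_j(t)=\lambda_j^{-1}\|\dot\Delta_ju(t)\|_\infty
\]
be the Reynolds number of the $j$th block. Let $\mathcal C(\Lambda)$ be the class of smooth solutions on an interval $[0,T)$, $T<\infty$, whose force lies in $L^\infty(0,T;H^k)$ for all $k$, and which satisfy
\[
\sup_{t<T}\|u(t)\|_2\le1,\qquad \|u(0)\|_{\LB}+\int_0^T\|f\|_{\LB}\,dt\le\Lambda^{5/2}.
\]
By Bernstein's inequality, this class includes unforced flows of unit energy whose data are supported at frequencies below $c\Lambda$.

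\medskip

\begin{theorem}\label{thrm:3}
There is a universal constant $C_*$ such that the following holds.
\begin{itemize}
\item[(a)] If $u\in\mathcal C(\Lambda)$ and $\Rey_j(t)\le c_*$ for $\Lambda\le\lambda_j\le C_*\Lambda^{5/4}$ and all $t<T$, then $u$ is smooth on $[0,T]$, and $\Rey_j(t)\le C_*$ for all $\lambda_j\ge\Lambda$.
\end{itemize}
Conversely, let $1<\theta<5/4$ and $\eta,M>0$. For all large $\Lambda$ there are two solutions in $\mathcal C(\Lambda)$, each satisfying
\begin{equation}\label{quiet}
\Big\|\sum_{\lambda_j\ge\Lambda}\dot\Delta_ju(0)\Big\|_3\le\eta,\qquad
\sup_{t<T}\ \sup_{\Lambda\le\lambda_j\le\Lambda^\theta}\Rey_j(t)\le\eta,
\end{equation}
such that
\begin{itemize}
\item[(b)] the first has $f=0$, and $\Rey_j(t)\ge M$ for some $t<T$ and some $\lambda_j>\Lambda^\theta$;
\item[(c)] the second has $\int_0^T\|f\|_3\,dt\le\eta$, and $\|u(t)\|_\infty\to\infty$ as $t\to T^-$.
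\end{itemize}
\end{theorem}

The norms of the data in \eqref{quiet} and of the force in (c) are scaling invariant. Part (c) uses the blow-up with smooth forcing due to OpenAI \cite{OAI}, in the form proved by Lei and Ren \cite{LeiRen}. No other statement depends on it.

The reason for the exponent is as follows. A flow of unit energy at frequency $\Lambda$ can have strain $\Lambda^{5/2}$, and this beats viscosity at frequencies up to $\Lambda^{5/4}$. The same count appears in \cite{CS2}, and in Palasek's blow-up for a shell model with frequencies $N_0^{b^k}$, where three-dimensional scaling requires $b<5/4$ \cite{Pal}. We realize one such jump in the true equations. A tiny flat perturbation is placed just behind a vortex close to Hill's spherical vortex. It is stretched into a prescribed velocity field and then left alone as the vortex moves away. Amplification of small scales by a large-scale strain is a well-known device \cite{CC,BL}, and Hill's vortex has been combined with the inviscid limit to prove norm inflation in \cite{CX}. The proof of Theorem \ref{thrm:1} follows the scheme of \cite{BG}, in which energy controls the low modes and smoothing controls the high modes, but we carry it out block by block in $\LB$.

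\section{Technical lemmas}

We use two standard facts, for which see \cite{LR}. First, suppose that the energy inequality holds starting from $s$ and that $u(s)\in H^1$. Then $u$ agrees with the strong solution issuing from $u(s)$ throughout the lifespan of the latter. In particular, for $0<t-s\le c\|\nabla u(s)\|_2^{-4}$ it is smooth and
\begin{equation}\label{leray}
\|\nabla^{k+1}u(t)\|_2\le C_k(t-s)^{-k/2}\|\nabla u(s)\|_2 .
\end{equation}
Second, a smooth solution continues as long as $\|\nabla u\|_\infty$ stays bounded. Bernstein's inequalities give
\begin{equation}\label{bern}
S_j\le C\lambda_j^{5/2}\|u\|_2,\qquad \|\nabla u\|_\infty\le CY,\qquad Y\le C\|\nabla^2u\|_2^{1/2}\|\nabla^3u\|_2^{1/2}.
\end{equation}
We denote the Leray projection by $\PP$. Forces are always assumed to lie in $L^\infty_tH^k$ for all $k$.

The commutator bound in the first lemma is familiar from the theory of the Euler equations in $B^1_{\infty,1}$, see \cite{PP}.

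\medskip

\begin{lemma}\label{lemma.block}
Let $u$ be a smooth solution with force $f$. There are functions $g_j(t)\ge0$ with $\sum_jg_j\le C(Y^2+\|f\|_{\LB})$ such that, for $s<t$,
\begin{equation}\label{block1}
S_j(t)\le S_j(s)+\int_s^tg_j .
\end{equation}
If $(t-s)\sup_{[s,t]}\|\nabla u\|_\infty\le1/2$, then also
\begin{equation}\label{block2}
S_j(t)\le\frac{C}{\lambda_j\sqrt{t-s}}\,S_j(s)+\int_s^tg_j .
\end{equation}
\end{lemma}

\begin{proof}
Write $u_j=\dot\Delta_ju$, $T_j=\dot\Delta_j\PP$ and $\mathcal L=\partial_t+u\cdot\nabla-\Delta$. Then
\[
\mathcal Lu_j=R_j+T_jf,\qquad R_j=u\cdot\nabla u_j-T_j(u\cdot\nabla u).
\]
Let $a=\sum_{k\le j-4}u_k$, $b=u-a$ and $r_j=\sum_{k\ge j-3}\|u_k\|_\infty$. Thus $\|\nabla a\|_\infty\le CY$, $\|b\|_\infty\le r_j$ and $\lambda_jr_j\le8Y$. By the frequency supports,
\[
R_j=[a\cdot\nabla,T_j]\sum_{|k-j|\le2}u_k+b\cdot\nabla u_j-T_j(b\cdot\nabla a)-T_j\nabla\cdot(b\otimes b).
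\]
The kernel of $T_j$ is an $L^1$-normalized dilate of a Schwartz function. Hence $\|[a\cdot\nabla,T_j]w\|_\infty\le C\lambda_j^{-1}\|\nabla a\|_\infty\|\nabla w\|_\infty$, and each of the four terms is bounded by $CYr_j$. Since $\sum_j\lambda_jr_j=16Y$, the functions $g_j=C\lambda_j\|R_j+T_jf\|_\infty$ have the required sum. The maximum principle gives \eqref{block1}.

For \eqref{block2}, let $w$ solve $\mathcal Lw=0$ with $w(s)=u_j(s)$. For $s\le r\le t$,
\[
\mathcal L\big(|w|^2+(r-s)|\nabla w|^2\big)\le\big(-1+2(r-s)\|\nabla u\|_\infty\big)|\nabla w|^2\le0 .
\]
Therefore $\|\nabla w(t)\|_\infty\le(t-s)^{-1/2}\|u_j(s)\|_\infty$. Also $\|u_j(t)-w(t)\|_\infty\le\int_s^t\|R_j+T_jf\|_\infty$. Apply $\sum_{|k-j|\le1}\dot\Delta_k$ to $u_j=w+(u_j-w)$. This operator fixes $u_j$, is bounded on $L^\infty$, and maps $w$ to a function bounded by $C\lambda_j^{-1}\|\nabla w\|_\infty$.
\end{proof}

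\begin{lemma}\label{lemma.step}
The constants $\delta,c_3,c_4$ can be chosen so that the following holds. Let $I=[a,a+\tau]$, and let $u$ be the smooth solution issuing from smooth data at time $a$. Suppose that $Y(a)\le4\delta/\tau$ and $\int_I\|f\|_{\LB}\le\delta^2/\tau$. Then $u$ is smooth on $I$, and $Y\le8\delta/\tau$ there. If moreover $\|u(a+\tau)\|_2\le E$ and
\begin{equation}\label{good}
\sum_{j\in W(\tau)}\min_IS_j\le\frac\delta\tau,
\end{equation}
then $Y(a+\tau)\le4\delta/\tau$.
\end{lemma}

\begin{proof}
As long as $Y\le8\delta/\tau$ and $t\in I$, we have $\sum_j\int_a^tg_j\le C\delta^2/\tau$. Fix $\delta<1$ so small that this is at most $\delta/\tau$, and that $Y\le8\delta/\tau$ implies $\tau\|\nabla u\|_\infty\le1/2$. Summing \eqref{block1} then improves the bound on $Y$ to $5\delta/\tau$. By continuity, $u$ is smooth on $I$, $Y\le8\delta/\tau$ there, and $\sum_j\int_Ig_j\le\delta/\tau$.

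Now consider the time $a+\tau$. By \eqref{bern}, the blocks below the window contribute at most $Cc_3^{5/2}/\tau$ to $Y$. For a block in the window, apply \eqref{block1} starting from a time at which that block attains its minimum on $I$. For a block above the window, apply \eqref{block2} with $s=a$. Altogether,
\[
Y(a+\tau)\le\frac{Cc_3^{5/2}}\tau+\sum_{j\in W(\tau)}\min_IS_j+\frac C{c_4}Y(a)+\frac\delta\tau .
\]
Choose $c_3$ small and $c_4$ large, so that the first and third terms are each at most $\delta/\tau$.
\end{proof}

From now on $c_*=\delta/(2c_4^2)$. We will use that $\sum_{j\in W(\tau)}\lambda_j^2\le2c_4^2/\tau$.

\medskip

\begin{lemma}\label{lemma.cross}
There is a universal $K$ such that the following holds for every Leray-Hopf weak solution and every $0<\tau\le E^4$.
\begin{itemize}
\item[(i)] For every $t_0\ge0$, the interval $(t_0,t_0+(K-1)E^2\sqrt\tau]$ contains a closed interval of length $\tau$ on which $u$ is regular and $Y\le4\delta/\tau$.
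\item[(ii)] If $T>KE^2\sqrt\tau$ is a singular time, there is a closed interval
\[
I\subset[T-KE^2\sqrt\tau,\ T-\tau/2]
\]
of length $\tau$ on which $u$ is smooth and
\begin{equation}\label{cross}
\frac\delta\tau<\sum_{j\in W(\tau)}\min_IS_j\le\max_IY\le\frac{8\delta}\tau .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
We have $2\int_0^\infty\|\nabla u\|_2^2\le E^2$. So for any $K_0>0$ there is a time $s\in(t_0,t_0+K_0E^2\sqrt\tau)$ from which the energy inequality holds and at which $\|\nabla u(s)\|_2^2\le K_0^{-1}\tau^{-1/2}$. If $K_0$ is large, $u$ is smooth on $(s,s+3\tau]$. By \eqref{leray} and \eqref{bern},
\[
Y\le CK_0^{-1/2}\tau^{-1}\le4\delta/\tau\qquad\text{on }[s+\tau,s+2\tau].
\]
Since $\tau\le E^2\sqrt\tau$, this proves (i) with $K=K_0+3$.

For (ii), use (i) to find a regular time $a\in(T-KE^2\sqrt\tau,T)$ with $Y(a)\le4\delta/\tau$. Apply Lemma \ref{lemma.step} on consecutive intervals of length $\tau$ starting at $a$. If \eqref{good} held on all of them, $u$ would be regular at $T$. Let $I$ be the first one on which it fails, and let $b$ be its right endpoint. Then $u$ is smooth on $[a,b]$ and \eqref{cross} holds. The first part of Lemma \ref{lemma.step}, with $\tau/2$ in place of $\tau$, shows that $u$ is smooth up to $b+\tau/2$. Hence $b+\tau/2<T$.
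\end{proof}

The remaining two lemmas are used only for Theorem \ref{thrm:3}. Let $D=\operatorname{diag}(-1,-1,2)$.

\medskip

\begin{lemma}\label{lemma.hill}
Let $L>1$ and $0<\beta\le1$. There are a smooth solution $B$ of the unforced Euler equations on $[0,2]$ and a particle trajectory $X(t)$ of $B$ such that $\nabla B(X(t),t)=\gamma(t)D$, where
\begin{equation}\label{pulse}
\gamma>0,\qquad L<\exp\int_0^\beta\gamma<3L,\qquad \max_{[\beta,2]}\gamma+\int_\beta^2|\gamma'|<\beta .
\end{equation}
\end{lemma}

\begin{proof}
Hill's vortex \cite{Hill} is the Euler solution $H(x,t)=H_0(x-te_3)$, where $H_0\in L^2$ is Lipschitz,
\[
\curl H_0=\tfrac{15}2(-x_2,x_1,0)1_{\{|x|<1\}},\qquad H_0=-\tfrac12\nabla(x_3/|x|^3)\quad\text{for }|x|>1 .
\]
A particle on the axis behind the vortex has position $(t-\rho(t))e_3$, with $\rho>1$ and $\rho'=1-\rho^{-3}$. Along its path $\nabla H=\gamma D$, where
\[
2\gamma=3\rho^{-4}=\frac d{dt}\log(1-\rho^{-3}).
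\]
Choose $\rho(0)$ so that $1-\rho(0)^{-3}=(2L)^{-2}$. Then $\rho(t)\ge(2L)^{-2}t$. Hence $\gamma$ is positive, decreasing and $O(t^{-4})$, and $\exp\int_0^t\gamma\to2L$. Replacing $H$ by $\sigma H(x,\sigma t)$ replaces $\gamma$ by $\sigma\gamma(\sigma t)$, which satisfies \eqref{pulse} if $\sigma$ is large. Fix such a $\sigma$ and call this solution $H$ again.

It remains to smooth $H$. Multiply its initial vorticity by smooth radial cutoffs that are supported in the unit ball and increase to its indicator function. The resulting Euler solutions $B^m$ are axisymmetric without swirl, so they are smooth for all time, and they transport $|\curl B^m|/\sqrt{x_1^2+x_2^2}$; see \cite[Chapter 4]{MB}. We use the inequality
\begin{equation}\label{interp}
\|w\|_\infty\le C\|w\|_2^{2/5}\|\curl w\|_\infty^{3/5}\qquad(\nabla\cdot w=0),
\end{equation}
which follows by summing Bernstein's inequalities. Let $R_m(t)$ be the radius of the smallest ball about the origin containing the support of $\curl B^m(t)$. Then $\|\curl B^m\|_\infty\le CR_m$, and $R_m$ grows at a rate at most $\|B^m\|_\infty\le CR_m^{3/5}$. So $B^m$ and $\curl B^m$ are uniformly bounded on $[0,2]$. Since $H$ is Lipschitz, the energy estimate for $B^m-H$ gives $B^m\to H$ in $L^\infty(0,2;L^2)$. By \eqref{interp} the convergence is also uniform, and therefore the flow maps converge uniformly.

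It follows that, for large $m$, the vorticities of $B^m$ and $H$ vanish in a fixed space-time neighborhood of the particle path. There $B^m-H$ and
\[
\partial_t(B^m-H)=-\PP\nabla\cdot(B^m\otimes B^m-H\otimes H)
\]
are harmonic in $x$. Both tend to zero in $L^\infty(0,2;H^{-1})$, hence with all $x$-derivatives in a smaller neighborhood. The trajectory $X^m$ of $B^m$ with the same starting point stays on the axis. By symmetry, $\nabla B^m(X^m(t),t)=\gamma_m(t)D$, and we have shown that $\gamma_m\to\gamma$ in $C^1[0,2]$. The inequalities \eqref{pulse} are strict, so we may take $B=B^m$ with $m$ large.
\end{proof}

We now turn an Euler solution into a large-scale background for 3D NSE. Let $B$ be a smooth Euler solution on a compact time interval $[0,T_0]$, with a trajectory $X$ along which $\nabla B=\gamma D$. For large $N$, the Navier-Stokes solution $B_N$ with viscosity $N^{-2}$ and data $B(0)$ is smooth on $[0,T_0]$, and $B_N\to B$ in $C^1_tH^k$ for every $k$. This is the usual inviscid limit; see \cite{Co}. Then
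\[
b_N(x,t)=NB_N(x/N,t)
\]
solves 3D NSE with $f=0$, and
\begin{equation}\label{bN}
\|\nabla^kb_N\|_p\le C_kN^{1-k+3/p}\qquad(k\ge0,\ 2\le p\le\infty).
\end{equation}
Let $X_N$ be the trajectory of $b_N$ starting at $NX(0)$, and put
\[
w_N(y,t)=b_N(X_N(t)+y,t)-X_N'(t).
\]
We have $X_N/N\to X$ in $C^1$, $w_N(0,t)=0$, and $\nabla w_N(y,t)=\nabla B_N((X_N(t)+y)/N,t)$. Consequently
\begin{equation}\label{wN}
w_N\to\gamma(t)Dy\ \text{ in }C^1_tC^k_{y,loc},\qquad \|\nabla w_N(t)\|_{W^{k,\infty}}\to\|\nabla B(t)\|_\infty\ \text{ uniformly in }t,
\end{equation}
for every $k$. For any divergence-free $v(y,t)$, the field
\begin{equation}\label{ansatz}
u(x,t)=b_N(x,t)+v(x-X_N(t),t)
\end{equation}
solves 3D NSE with the force $f(x,t)=\PP\cN_N(v)(x-X_N(t),t)$, where
\[
\cN_N(v)=\partial_tv+w_N\cdot\nabla v+v\cdot\nabla w_N+v\cdot\nabla v-\Delta v .
\]

\medskip

\begin{lemma}\label{lemma.stretch}
Let $V\in C_0^\infty$ be divergence free, with $V_3$ odd in $y_3$. Suppose that $\gamma>0$ on $[0,\beta]$ and $L<\exp\int_0^\beta\gamma<3L$. Then there is a smooth divergence-free $v$ on $[0,\beta]$, independent of $N$, with $v(\beta)=V$ and $\|v(0)\|_3\le C(V)/L$, such that for every $k$
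\[
\sup_{[0,\beta]}\|v\|_{H^k}\le C(V,L,k),\qquad
\limsup_{N\to\infty}\int_0^\beta\|\PP\cN_N(v)\|_{H^k}\,dt\le C(V,L,k)\,\beta .
\]
The constants do not depend on $B$ or $\beta$.
\end{lemma}

\begin{proof}
Because $V_3$ is odd, $\varphi=\int_{-\infty}^{y_3}V_3\,dy_3$ has compact support. The field $Z=V-\nabla\varphi\in C_0^\infty$ satisfies $Z_3=0$ and $\PP Z=V$. Define
\[
g(t)=\exp\Big(-\int_t^\beta\gamma\Big),\qquad \zeta(y,t)=g\,Z(gy_1,gy_2,g^{-2}y_3),\qquad v=\PP\zeta .
\]
The change of variables preserves volume, so $\|v(0)\|_3\le Cg(0)\|Z\|_3\le C\|Z\|_3/L$. Also $v(\beta)=V$, and the $H^k$ bounds follow from $1/(3L)\le g\le1$.

Let $w=\gamma Dy$. Since $g'=\gamma g$ and $D\zeta=-\zeta$, we have $\partial_t\zeta+w\cdot\nabla\zeta+\gamma D\zeta=0$. Equivalently,
\[
\partial_t\zeta+\curl\zeta\times w=-\nabla(w\cdot\zeta).
\]
Combine this with $\curl v=\curl\zeta$ and the identity
\[
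w_N\cdot\nabla v+v\cdot\nabla w_N=\nabla(w_N\cdot v)+\curl v\times w_N+\curl w_N\times v .
\]
We obtain
\[
\PP\cN_N(v)=\PP\big[\curl\zeta\times(w_N-w)+\curl w_N\times v+v\cdot\nabla v-\Delta v\big].
\]
The first term tends to zero in $L^1_tH^k$ by \eqref{wN}, because $\zeta$ has compact support. So does the second, by dominated convergence: $\curl w_N$ and its derivatives are uniformly bounded and tend to zero pointwise. The last two terms are bounded in $H^k$ by $C(V,L,k)$.
\end{proof}

\section{Proofs of Theorems \ref{thrm:1}, \ref{thrm:2} and \ref{thrm:3}}

\begin{proof}[Proof of Theorem \ref{thrm:1}]
Suppose that $u$ is regular at $t_i$ and $Y(t_i)\le4\delta/\tau$, for some $0\le i\le k$. The hypothesis gives \eqref{good} on each of $[t_i,t_{i+1}],\dots,[t_{k-1},t_k]$. By Lemma \ref{lemma.step} and induction, $Y(t_k)\le4\delta/\tau$, and $u$ is smooth with $Y\le8\delta/\tau$ on $[t_i,t_{k+1}]$. The case $i=0$ is the second assertion.

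For the first assertion we may assume that $t_0+KE^2\sqrt\tau\le t_{k+1}$. The interval provided by Lemma \ref{lemma.cross}(i) contains some $t_i$. Since $t_i\le t_0+(K-1)E^2\sqrt\tau\le t_k$, the preceding argument applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:2}]
In (a), the function $J$ takes finitely many values on $(0,T']$ for each $T'<T$. The integrand is bounded there by \eqref{bern}. Also $J(t)\to\infty$ as $t\to T^-$. So the conditions in (a) hold whenever $u$ is regular at $T$.

Now let $T$ be a singular time. We show that the conditions in (a) and (b) fail. This suffices for (b) as well, since there $J$ does not depend on $T$ and the hypothesis passes to shorter intervals.

Fix $5/4<\theta_1<\theta_2<\theta$, and let $n=n_k$ with $k$ large. For each even integer $m\in[\theta_1n,\theta_2n]$ put $\tau_m=4^{-m}$. By \eqref{window},
\[
W(\tau_m)\subset\{n,\dots,\lfloor\theta n\rfloor\}.
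\]
Let $I_m$ be the interval given by Lemma \ref{lemma.cross}(ii) for $\tau=\tau_m$, and let $\underline S_j=\min_{I_m}S_j$. On $I_m$ we have $\delta4^m<Y\le8\delta4^m$. Hence these intervals are pairwise disjoint. There are at least $cn$ of them, with $c>0$ independent of $k$.

We claim that $J=\sigma_n$ on $I_m$. In case (a), the location of $I_m$ gives
\[
m-\log_2(KE^2)\le\log_2\frac1{T-t}\le2m+1\qquad(t\in I_m).
\]
For large $k$ this range lies in $[n_k,n_{k+1})$, as required.

In case (b), let $\ell=c_3(E\tau_m)^{-2/5}$ and $h=c_4\tau_m^{-1/2}$ be the ends of the window, and let $t\in I_m$. For $\lambda_j<\ell$ use \eqref{bern}, and for $\lambda_j\ge\ell$ use $S_j\le8\delta/\tau_m=CE\ell^{5/2}$. This gives $A(t)\le CE\ell^{3/2-\epsilon}$. On the other hand, since $\epsilon>-1$,
\[
\frac{\delta h^2}{c_4^2}=\frac\delta{\tau_m}<\sum_{j\in W(\tau_m)}S_j(t)\le C_\epsilon A(t)h^{1+\epsilon},
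\]
so $A(t)\ge c_\epsilon h^{1-\epsilon}$. For $c_1$ large and $c_2$ small, these two bounds imply
\begin{equation}\label{inside}
W(\tau_m)\subset[J_{low}(t),J_{high}(t)]\qquad(t\in I_m).
\end{equation}
They also imply $n\le J_{high}(t)\le Cn$, with $C$ independent of $k$. Thus $n_k\le J_{high}(t)<n_{k+1}$ for large $k$, and the claim follows.

The length of $I_m$ is a multiple of the period of $\sigma_n$. Therefore each $j\in W(\tau_m)$ is the value of $J$ on a subset of $I_m$ of measure at least $\tau_m/(\theta n)$. In case (b), all of these times belong to the domain of integration, by \eqref{inside}. Let $\epsilon<1$ and $q=2/(1-\epsilon)$, so that $1/q'=(1+\epsilon)/2$. By \eqref{cross} and H\"older's inequality,
\[
\frac\delta{\tau_m}<\sum_{j\in W(\tau_m)}\underline S_j\le\Big(\sum_{j\in W(\tau_m)}(\lambda_j^{-1-\epsilon}\underline S_j)^q\Big)^{1/q}\Big(\frac{2c_4^2}{\tau_m}\Big)^{1/q'}.
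\]
This includes the case $q=1$. Hence the integral over $I_m$ is at least
\[
\frac{\tau_m}{\theta n}\sum_{j\in W(\tau_m)}(\lambda_j^{-1-\epsilon}\underline S_j)^q\ge\frac cn .
\]
Summing over $m$, we find that the integral over $[T-KE^22^{-n_k},T]$ is bounded below by a positive constant independent of $k$. The integral over $(0,T)$ is therefore infinite.

Finally, let $\epsilon=1$. By \eqref{cross}, some $j\in W(\tau_m)$ satisfies $\lambda_j^{-2}\underline S_j>c_*$. Since $J$ takes this value on $I_m$, the upper limit in (a) is at least $c_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:3}]
\emph{Part (a).} Extend $f$ by zero. Take $E=1$ and $\tau=c_5\Lambda^{-5/2}$, where $c_5=\min\{\delta^2,c_3^{5/2}\}$. Then $Y(0)\le4\delta/\tau$ and $\int\|f\|_{\LB}\le\delta^2/\tau$. If $C_*\ge c_4c_5^{-1/2}$, every $j\in W(\tau)$ satisfies $\Lambda\le\lambda_j\le C_*\Lambda^{5/4}$. Hence
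\[
\sum_{j\in W(\tau)}S_j(t)\le c_*\sum_{j\in W(\tau)}\lambda_j^2\le\frac\delta\tau\qquad(t<T).
\]
Iterating Lemma \ref{lemma.step}, we see that $u$ is smooth on $[0,T]$ with $Y\le8\delta/\tau$. For $\lambda_j>c_4\tau^{-1/2}$ this gives $\Rey_j\le8\delta/c_4^2$. The remaining blocks with $\lambda_j\ge\Lambda$ are covered by the hypothesis.

\emph{Reduction of parts (b) and (c).} Let $C_0$ bound the norms on $L^3$ of the operators $\sum_{j\ge i}\dot\Delta_j$. Below we construct, for a fixed $B$ and all large $N$, solutions of the form \eqref{ansatz} on $[0,T)$, with $v=v_N$, such that
\begin{equation}\label{goal}
\|v_N(0)\|_3\le\frac\eta{2C_0},\qquad \sup_{t<T}\|v_N\|_2+\|v_N(0)\|_{H^3}+\int_0^T\|f\|_{H^3}\,dt\le C,
\end{equation}
where $C$ is independent of $N$. For (b) they will have $f=0$ and $\sup_t\Rey_0(t)>M$. For (c) they will have $\|f\|_{L^1L^3}\le\eta$ and will blow up at $T$. We first explain why this is enough.

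Choose $0<\kappa<1/2$ with $(5-\kappa)/(4+2\kappa)>\theta$. Using \eqref{bN} with $k$ large, we get
\begin{equation}\label{tail}
\sup_t\sum_{\lambda_j\ge N^{-1+\kappa}}\Big(\lambda_j^{-1}\|\dot\Delta_jb_N\|_\infty+\|\dot\Delta_jb_N\|_3\Big)\le C_kN^{2-\kappa k}\to0 .
\end{equation}
For $\lambda_j\le N^{-\kappa}$, Bernstein's inequality gives
\[
\lambda_j^{-1}\|\dot\Delta_jv_N\|_\infty\le C\lambda_j^{1/2}\|v_N\|_2\le CN^{-\kappa/2}.
\]
So for large $N$ we have $\Rey_j\le\eta$ at all times whenever $N^{-1+\kappa}\le\lambda_j\le N^{-\kappa}$. Moreover, the projection of $u(0)$ onto the blocks above any threshold larger than $N^{-1+\kappa}$ has $L^3$ norm at most $\eta$. By \eqref{bern}, \eqref{bN} and \eqref{goal},
\[
\|u(t)\|_2\le C_1N^{5/2},\qquad Y(0)+\int_0^T\|f\|_{\LB}\,dt\le C_1,
\]
with $C_1\ge1$ independent of $N$.

Given a large $\Lambda$, define $N$ by $\Lambda=N^{4+2\kappa}$. Let $\mu$ be the power of $2$ in $[C_1^2N^5,2C_1^2N^5)$, and pass to the solution $\mu u(\mu x,\mu^2t)$. Its $L^2$ norm is at most $1$. The second quantity above becomes at most $C_1\mu^2\le CN^{10}\le\Lambda^{5/2}$, so the new solution is in $\mathcal C(\Lambda)$. Reynolds numbers, the $L^3$ norm of the data and the $L^1L^3$ norm of the force are unchanged, while frequencies are multiplied by $\mu$. Since
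\[
[\Lambda,\Lambda^\theta]\subset[\mu N^{-1+\kappa},\mu N^{-\kappa}]\qquad\text{and}\qquad\mu>\Lambda^\theta
\]
for large $\Lambda$, we obtain \eqref{quiet} together with (b) or (c).

\emph{Part (b).} Choose $V$ as in Lemma \ref{lemma.stretch} with $\|\dot\Delta_0V\|_\infty\ge M+3$. Then choose $L>1$ with $C(V)/L\le\eta/(2C_0)$. Take the solution of Lemma \ref{lemma.hill} with $\beta=1$, and replace it by $\beta^{-1}B(x,t/\beta)$ on $[0,\beta]$, where now $\beta$ is small. The integrals $\int_0^\beta\gamma$ and $\int_0^\beta\|\nabla B\|_\infty$ do not depend on $\beta$.

Let $v$ be given by Lemma \ref{lemma.stretch}. Write the unforced solution with the same data as \eqref{ansatz} using the perturbation $v_N=v+z$, so that $z(0)=0$ and
\[
\partial_tz-\Delta z+\PP\big[(w_N+v+z)\cdot\nabla z+z\cdot\nabla(w_N+v)\big]=-\PP\cN_N(v).
\]
The $H^3$ energy estimate reads
\[
\frac d{dt}\|z\|_{H^3}\le C\big(\|\nabla w_N\|_{W^{3,\infty}}+\|v\|_{H^4}+\|z\|_{H^3}\big)\|z\|_{H^3}+\|\PP\cN_N(v)\|_{H^3}.
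\]
Apply \eqref{wN}, Lemma \ref{lemma.stretch} and Gronwall's inequality. If $\beta$ is small and then $N$ is large, the solution is smooth on $[0,\beta]$ and $\|z\|_{H^3}\le C\beta$, with $C$ independent of $\beta$ and $N$. Fix $\beta$ so that $\|\dot\Delta_0z\|_\infty\le1$, and let $T=\beta$. Then \eqref{goal} holds. By \eqref{tail}, $\Rey_0(t)>M$ for $t$ near $T$ and all large $N$.

\emph{Part (c).} We use the following result \cite{OAI}, \cite[Corollary 1.3]{LeiRen}. There are $U,P\in C^\infty(\R^3\times[0,1))$, supported in a fixed compact set $\mathcal K$ in space, which solve 3D NSE with a force $F\in C_0^\infty(\R^3\times(0,\infty))$ and satisfy
\[
\sup_{t<1}\|U(t)\|_2<\infty,\qquad \|U(t)\|_\infty\to\infty\ \text{ as }t\to1^- .
\]
Translate this solution so that $\mathcal K\subset\{y_3>0\}$, and add its mirror image in the plane $y_3=0$. The two velocities have disjoint supports, so the sum has all the same properties. We may therefore assume that $U_3$ is odd in $y_3$.

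Choose $t'<1$ with $\int_{t'}^1\|\PP F\|_3\,dt\le\eta/2$, and put $V=U(t')$. Choose $L$ as in part (b). For a small $\beta$, take $B$ from Lemma \ref{lemma.hill}, and let $T=\beta+1-t'\le2$. On $[0,\beta]$, let $v_N$ be the field $v$ of Lemma \ref{lemma.stretch}.

On $[\beta,T)$ we follow the singular solution and cancel the weak remaining background on its support. Shift time so that $U,P,F$ are evaluated at $t-\beta+t'$. Since $w_N$ is divergence free,
\[
w_N=\curl\Psi_N,\qquad \Psi_N(y,t)=-y\times\int_0^1s\,w_N(sy,t)\,ds .
\]
Let $\psi\in C_0^\infty$ equal $1$ near $\mathcal K$. Let $\vartheta(t)$ be a smooth function of $t-\beta$ which vanishes near $t=\beta$ and equals $1$ for $t\ge(\beta+T)/2$. Set
\[
a_N=\vartheta\curl(\psi\Psi_N),\qquad v_N=U-a_N\quad\text{on }[\beta,T).
\]
The two definitions of $v_N$ agree at $t=\beta$. On $(\beta,T)$,
\begin{align*}
\cN_N(v_N)=F-\nabla P&+(w_N-a_N)\cdot\nabla U+U\cdot\nabla(w_N-a_N)\\
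&-\big(\partial_ta_N+w_N\cdot\nabla a_N+a_N\cdot\nabla w_N-a_N\cdot\nabla a_N-\Delta a_N\big).
\end{align*}
When $\vartheta=1$ we have $a_N=w_N$ near $\mathcal K$, so the two terms containing $U$ vanish. Before that time, $U$ is smooth with fixed bounds. Hence $f\in L^\infty(0,T;H^k)$ for every $k$.

On any fixed ball, \eqref{pulse} and \eqref{wN} give
\[
\limsup_{N\to\infty}\Big(\sup_{[\beta,T]}\|w_N\|_{C^k}+\int_\beta^T\|\partial_tw_N\|_{C^k}\,dt\Big)\le C_k\beta .
\]
Every term of $\cN_N(v_N)$ other than $F-\nabla P$ is supported in the support of $\psi$ and contains a factor $w_N$ or $a_N$, or a derivative of one. It follows that
\[
\limsup_{N\to\infty}\int_\beta^T\|\PP\cN_N(v_N)-\PP F\|_{H^3}\,dt\le C\beta,
\]
with $C$ independent of $\beta$. Together with Lemma \ref{lemma.stretch}, this gives
\[
\limsup_{N\to\infty}\int_0^T\|f\|_3\,dt\le\frac\eta2+C(U,t',L)\,\beta .
\]
Fix $\beta$ so that the right-hand side is less than $\eta$. Then \eqref{goal} holds for large $N$. Since $b_N$ and $a_N$ are bounded on $[\beta,T]$ for each $N$, we have $\|u(t)\|_\infty\to\infty$ as $t\to T^-$.
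\end{proof}

\begin{remark}
{\em
Theorem \ref{thrm:3} determines the threshold for one stationary window, uniformly over the class $\mathcal C(\Lambda)$. Its examples depend on $\Lambda$, and the singular one needs a small force. We do not know whether one fixed singular solution can leave infinitely many windows $[\Lambda_k,\Lambda_k^\theta]$ quiet when $\theta<5/4$. Consequently we do not claim that the restriction $\theta>5/4$ in Theorem \ref{thrm:2} is necessary, although the shell model of \cite{Pal} suggests that it is. We also do not know whether Theorem \ref{thrm:2} can hold with a monotone function $J$.
}
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} D.~Albritton and Z.~Bradshaw, Remarks on sparseness and regularity of Navier-Stokes solutions, arXiv:2110.02187.

\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin and R.~Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

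\bibitem{BB} A.~Balakrishna and A.~Biswas, Reformulation and interpretation of the regularity criterion for 3D NSE based on finitely many observations, arXiv:2603.17322.

\bibitem{BKM} J.~T.~Beale, T.~Kato and A.~Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations, \emph{Comm. Math. Phys.} 94 (1984), 61--66.

\bibitem{BL} J.~Bourgain and D.~Li, Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces, \emph{Invent. Math.} 201 (2015), 97--157.

\bibitem{BG} Z.~Bradshaw and Z.~Gruji\'c, Frequency localized regularity criteria for the 3D Navier-Stokes equations, arXiv:1501.01043.

\bibitem{CX} Q.~Chen and Y.~Xie, Vortex ring expansion mechanism for strong ill-posedness of the Navier-Stokes equations, arXiv:2612.03927.

\bibitem{CD} A.~Cheskidov and M.~Dai, Regularity criteria for the 3D Navier-Stokes and MHD equations, arXiv:1507.06611.

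\bibitem{CS1} A.~Cheskidov and R.~Shvydkoy, On the regularity of weak solutions of the 3D Navier-Stokes equations in $B^{-1}_{\infty,\infty}$, arXiv:0708.3067.

\bibitem{CS2} A.~Cheskidov and R.~Shvydkoy, A unified approach to regularity problems for the 3D Navier-Stokes and Euler equations: the use of Kolmogorov's dissipation range, arXiv:1102.1944.

\bibitem{Co} P.~Constantin, Note on loss of regularity for solutions of the 3-D incompressible Euler and related equations, \emph{Comm. Math. Phys.} 104 (1986), 311--326.

\bibitem{CC} A.~D.~D.~Craik and W.~O.~Criminale, Evolution of wavelike disturbances in shear flows: a class of exact solutions of the Navier-Stokes equations, \emph{Proc. Roy. Soc. London Ser. A} 406 (1986), 13--26.

\bibitem{Hill} M.~J.~M.~Hill, On a spherical vortex, \emph{Philos. Trans. Roy. Soc. London Ser. A} 185 (1894), 213--245.

\bibitem{KOT} H.~Kozono, T.~Ogawa and Y.~Taniuchi, The critical Sobolev inequalities in Besov spaces and regularity criterion to some semi-linear evolution equations, \emph{Math. Z.} 242 (2002), 251--278.

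\bibitem{LeiRen} Z.~Lei and X.~Ren, A simplified proof of finite-time blowup of Navier-Stokes with smooth forcing, arXiv:2611.41379.

\bibitem{LR} P.~G.~Lemari\'e-Rieusset, \emph{Recent Developments in the Navier-Stokes Problem}, Chapman \& Hall/CRC, 2002.

\bibitem{Luo} X.~Luo, A Beale-Kato-Majda criterion with optimal frequency and temporal localization, arXiv:1803.05569.

\bibitem{MB} A.~J.~Majda and A.~L.~Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{OAI} OpenAI, Finite time blowup for Navier-Stokes, preprint, 2026.

\bibitem{PP} H.~C.~Pak and Y.~J.~Park, Existence of solution for the Euler equations in a critical Besov space $B^1_{\infty,1}(\R^n)$, \emph{Comm. Partial Differential Equations} 29 (2004), 1149--1166.

\bibitem{Pal} S.~Palasek, Finite-time blow-up in an elementary model of the 3D Navier-Stokes equations, arXiv:2605.13827.

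\end{thebibliography}

\end{document}
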